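\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newcommand{\dm}{\partial M}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Extension and Breaking of Symmetries \\ on Einstein Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Anderson asserts that a Killing field on the boundary of a compact Einstein manifold $M^{n+1}$ extends to $M$ if it preserves the mean curvature and $\pi_1(M,\dm)=0$. We show that this is true exactly when $n=2$: it fails for every $n\ge3$ and every Einstein constant. We then prove an extension theorem, valid in all dimensions, which needs neither hypothesis. It applies when the Einstein constant is negative, the sectional curvature is nonpositive and the boundary is $(n-1)$-convex. In that setting the Dirichlet problem for the Einstein equations is also locally uniquely solvable.
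\end{abstract}

\maketitle

\section{Introduction.}

Let $(M^{n+1},g)$, $n\ge2$, be a compact connected Riemannian manifold with non-empty boundary, smooth up to $\dm$, with
\[ Ric_g=\lambda g . \]
Write $\gamma$ for the induced metric on $\dm$, $A$ for the second fundamental form with respect to the outward normal, and
\[ H=\tr_\gamma A,\qquad P=H\gamma-A . \]
The boundary is strictly convex if $A>0$. It is strictly $(n-1)$-convex if $P>0$, which is a weaker condition when $n\ge3$. We ask which Killing fields of $(\dm,\gamma)$ are restrictions of Killing fields of $(M,g)$. The main theorem of Anderson's paper \cite[Theorem 1.1]{An2} is the following assertion.

\medskip
\noindent{\bf (E)} {\it If $\pi_1(M,\dm)=0$, then each Killing field $X$ of $\gamma$ with $X(H)=0$ extends to a Killing field of $g$.}
\medskip

This cannot be strengthened as it stands, because it is false. Take the product of two unit spheres, $m\ge2$, and let
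\[ M=\{(x,y)\in S^m\times S^m:\ \langle x,y\rangle\ge0\}. \]
This domain retracts onto the diagonal, so it is simply connected. The group $SO(m+1)$ is transitive on $\dm$, so $\dm$ is connected and $H$ is constant. The rotations
\[ (x,y)\mapsto(x\cos t+y\sin t,\,-x\sin t+y\cos t) \]
of $\mathbb R^{2m+2}$ preserve $\dm$, so $X=(y,-x)$ is a Killing field of $\gamma$. Every Killing field of $M$ has the form $(B_1x,B_2y)$ with $B_i\in\mathfrak{so}(m+1)$, and no $B_1$ satisfies $B_1x=y$ for all orthonormal pairs $x,y$. Hence $X$ does not extend.

Our first result gives the exact range of validity of (E), and shows that convexity does not restore it. Let $D$ be a closed disc bundle in $TS^2$.

\begin{theorem}\label{t1}
Fix $n\ge2$ and $\lambda\in\mathbb R$. Then {\rm (E)} holds for all $(M^{n+1},g)$ with Einstein constant $\lambda$ if and only if $n=2$.

For $n\ge3$ there is a counterexample on $M=D\times S^{n-3}$ (on $M=D$ if $n=3$) for which $P>0$ and $Isom(M,g)$ is transitive on $\dm$. If $n\neq4$ or $\lambda<0$, it may be chosen with $A>0$.
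\end{theorem}

All scalar invariants of $g$ and $A$ are constant on the boundary of these examples. So (E) cannot be repaired by asking $X$ to preserve further scalars, such as the principal curvatures. The examples also contradict the assertion of \cite{An3} that Killing fields extend whenever $\dm$ is convex and $\pi_1(M,\dm)=0$.

According to \cite[Corollary 1.2]{An2}, a simply connected Einstein filling of the round sphere with constant $H$ is a ball in a space form. This fails as well.

\begin{theorem}\label{t2}
For each odd $n=2m+1\ge3$, the complement of an open ball in $\mathbb{CP}^{m+1}$ carries an Einstein metric whose boundary is the unit round sphere $S^n$ and has constant mean curvature.
\end{theorem}

A sign condition on the sectional curvature $K$ of $g$ does give a general theorem. It makes both hypotheses of (E) unnecessary, and $\dm$ may be disconnected.

\begin{theorem}\label{t3}
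Suppose $\lambda<0$, $K\le0$ on $M$ and $P\ge0$ on $\dm$. Suppose also that $P>0$ at one point of $\dm$, or that $K<0$ at one point of $M$. Then every Killing field of $(\dm,\gamma)$ extends uniquely to a Killing field of $(M,g)$.
\end{theorem}

None of the conditions $K\le0$, $P\ge0$, or strictness at one point can be omitted, cf.~Remark \ref{sharp}. The proof applies to arbitrary Einstein deformations, and this leads to a solution of the Dirichlet problem near $g$. Below, $\delta^*Z=\frac12\cL_Zg$ and $\beta_g$ is the Bianchi operator.

\begin{theorem}\label{t4}
Suppose $\lambda<0$, $K\le0$ on $M$ and $P>0$ on $\dm$.

{\rm (i)} An infinitesimal Einstein deformation which fixes $\gamma$ has the form $\delta^*Z$ with $Z=0$ on $\dm$.

{\rm (ii)} Let $m\ge3$ and $0<\alpha<1$. There are a $C^{m+1,\alpha}$ neighborhood $\mathcal U$ of $\gamma$ and a $C^{m,\alpha}$ neighborhood $\mathcal V$ of $g$ such that each $\gamma'\in\mathcal U$ is induced by exactly one $g'\in\mathcal V$ with $Ric_{g'}=\lambda g'$ and $\beta_g(g')=0$.
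\end{theorem}

The closest earlier work is as follows. Delay \cite{De} recently disproved the conformally compact analog of (E), \cite[Theorem 5.4]{An2}, by a bifurcation argument in dimension nine. His examples have their boundary at infinity, and we know of no earlier counterexample to (E) itself.

On the positive side, Schlenker \cite{S1} solved the local Dirichlet problem when the curvature is negatively pinched and the boundary is convex and \emph{umbilic}. Theorem \ref{t4} removes umbilicity and pinching, and weakens convexity. For hyperbolic $3$-manifolds, infinitesimal rigidity is due to Schlenker \cite{S2}, and to Dular and Schlenker \cite{DS} when the boundary is only weakly convex. Thus Theorems \ref{t3} and \ref{t4} are claimed as new only for $n\ge3$. For general Einstein metrics with $P$ definite, the Dirichlet boundary map is known to be Fredholm with a loss of derivatives, cf.~\cite{AA}; Theorem \ref{t4} eliminates its kernel and cokernel.

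The proof of Theorem \ref{t3} uses Koiso's Bochner formula \cite{Ko}, in a gauge which lets the boundary move in the normal direction. This kind of gauge goes back to \cite{S1}; see also \cite{DS}. The main point is that, for any boundary in any dimension, the boundary terms combine into a square and a single curvature term.

The counterexamples are of cohomogeneity one, and end at an orbit where the induced metric gains a symmetry that $A$ lacks. The possibility of filling a round $S^3$ by less symmetric orbits is mentioned in \cite{AG}. The hypersurface $\langle x,y\rangle=0$ in $S^2\times S^2$ is known to be a Berger metric \cite{Ur}. The local metrics in Theorem \ref{t2} are those of B\'erard-Bergery \cite{BB} and Page and Pope \cite{PP}.

Section 2 sets up the gauge and treats $n=2$. Section 3 proves the integral formula. Section 4 constructs a family of deformations of the Eguchi--Hanson metric. The four theorems are proved in Section 5.

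\section{Einstein Deformations and the Constraint Equations}

Let $N$ be the outward unit normal, so that $A(V,W)=\langle\nabla_VN,W\rangle$. Put $R_N(V,W)=\langle R(V,N)N,W\rangle$, so that $R_N(V,V)$ is a sectional curvature for unit tangent $V$ and $\tr_\gamma R_N=\lambda$. The Codazzi and Gauss equations give
\begin{equation}\label{con}
\dv_\gamma P=0,\qquad H^2-|A|^2=s_\gamma-(n-1)\lambda ,
\end{equation}
where $s_\gamma$ is the scalar curvature of $\gamma$.

We use $\delta=-\dv$, $\beta=\delta+\frac12d\tr$ and $\Delta=\tr\nabla^2$, and identify vector fields with $1$-forms. A symmetric form $k$ is an infinitesimal Einstein deformation if
\begin{equation}\label{lin}
L_E(k):=\nabla^*\nabla k-2R(k)-2\delta^*\beta(k)=0,
\end{equation}
where the curvature action is normalized by $R(g)=Ric$, cf.~\cite{Be}. One has $L_E\delta^*=0$, $\beta L_E=0$ and
\begin{equation}\label{bi}
2\beta\delta^*=\nabla^*\nabla-\lambda=\Delta_H-2\lambda ,
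\end{equation}
with $\Delta_H$ the Hodge Laplacian. The restriction of $k$ to $T(\dm)$ is denoted $k^T$, and $A'_k$ is the variation of $A$ in the direction $k$.

\begin{lemma}\label{gauge}
Suppose $\lambda<0$ and $L_E(\kappa)=0$. There is a vector field $Z$, normal to $\dm$ along $\dm$, such that $k=\kappa+\delta^*Z$ is trace-free and divergence-free.
\end{lemma}

\begin{proof}
Consider the problem
\[ (\Delta_H-2\lambda)Z=-2\beta(\kappa)\ \text{ on } M,\qquad Z^T=0,\quad \delta Z=\tr\kappa\ \text{ on }\dm . \]
These are the relative boundary conditions of Hodge theory. They are elliptic, and in their homogeneous form $\Delta_H$ is self-adjoint and nonnegative \cite{Sw}. As $\lambda<0$, there is a smooth solution. By \eqref{bi}, $\beta(k)=0$, and $\tr k=0$ on $\dm$. The trace of \eqref{lin} is then $\Delta\tr k+2\lambda\tr k=0$. So $\tr k=0$ by the maximum principle, and $\delta k=0$ follows.
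\end{proof}

The next result is the true part of (E). The argument is the classical one with the Hopf differential, cf.~\cite{LT}. We include it so as not to rely on the proof in \cite{An2}.

\begin{proposition}\label{three}
{\rm (E)} holds when $n=2$.
\end{proposition}

\begin{proof}
Let $X\ne0$ and $B=\cL_XA$. Since $X(H)=0$, $B$ is trace-free and equals $-\cL_XP$. It is therefore divergence-free by \eqref{con}. On the oriented cover of $\dm$ it is thus the real part of a holomorphic quadratic differential. The existence of $X$ forces the genus to be $0$ or $1$. In genus $0$, $B=0$. In genus $1$, both $B$ and $X$ have constant coefficients in a uniformizing flat coordinate. Hence $\cL_XB=0$ and
\[ \int|B|^2=-\int\langle A,\cL_XB\rangle=0 . \]
So the flow of $X$ preserves both $\gamma$ and $A$.

Now $g$ has constant curvature, so the universal cover $\widetilde M$ has a locally isometric developing map into a space form. Its boundary is connected, because $\pi_1(M,\dm)=0$. By the uniqueness part of Bonnet's theorem, the lifted flow on $\partial\widetilde M$ is induced by a one-parameter group of isometries of the space form. The generator pulls back to a Killing field on $\widetilde M$ which extends the lift of $X$. A Killing field is determined by its values on a hypersurface, so this field is invariant under deck transformations and descends to $M$.
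\end{proof}

\section{An Integral Formula for Dirichlet Boundary Data}

For a symmetric form $k$, define
\[ dk(U,V,W)=(\nabla_Uk)(V,W)-(\nabla_Vk)(U,W). \]
For $V,W$ tangent to $\dm$, put
\[ w_k(V)=k(N,V),\qquad S_k(V,W)=dk(N,V,W). \]
Let $\nabla^\gamma$ be the connection of $\gamma$. For a $1$-form $\xi$ on $\dm$ we write $(\nabla^\gamma\xi)(V,W)=(\nabla^\gamma_W\xi)(V)$. Throughout this section we assume
\begin{equation}\label{set}
L_E(\kappa)=0,\quad\kappa^T=0,\quad Z|_{\dm}=\nu N,\qquad k=\kappa+\delta^*Z,\quad \xi=w_k-d\nu .
\end{equation}
In particular $k^T=\nu A$.

\begin{lemma}\label{bdry}
One has $\langle P,A'_\kappa\rangle=0$ and
\begin{equation}\label{S}
S_k=2A'_\kappa+\nabla^\gamma\xi-\nu R_N .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the derivative of the Gauss equation in \eqref{con} in the direction $\kappa$, which fixes $\gamma$. For the second, we use the standard formulas
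\begin{align*}
2A'_\kappa(V,W)&=(\nabla_N\kappa)(V,W)-(\nabla_V\kappa)(N,W)-(\nabla_W\kappa)(N,V)+\kappa(N,N)A(V,W),\\
(\nabla_W\kappa)(N,V)&=(\nabla^\gamma_Ww_\kappa)(V)-\kappa(AW,V)+\kappa(N,N)A(V,W).
\end{align*}
As $\kappa^T=0$, they give $S_\kappa=2A'_\kappa+\nabla^\gamma w_\kappa$.

Next, commuting derivatives and using the first Bianchi identity,
\[ d(\delta^*Z)(U,V,W)=\tfrac12(\nabla_WdZ)(U,V)+\langle R(U,V)Z,W\rangle . \]
The $2$-form $dZ$ vanishes on $T(\dm)$, because $Z^T=0$. Also $\frac12dZ(N,V)=(w_{\delta^*Z}-d\nu)(V)$. Taking $U=N$ therefore yields
\[ S_{\delta^*Z}=\nabla^\gamma(w_{\delta^*Z}-d\nu)-\nu R_N . \]
Adding the two expressions proves \eqref{S}.
\end{proof}

\begin{proposition}\label{formula}
Assume \eqref{set}, with $k$ trace-free and divergence-free. At each point let $k_i$ be the eigenvalues of $k$, and let $K_{ij}$ be the sectional curvatures of the coordinate planes of an orthonormal eigenbasis. Then
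\begin{equation}\label{main}
\int_M\Big(\tfrac12|dk|^2-\sum_{i<j}K_{ij}(k_i+k_j)^2\Big)+\int_{\dm}\Big(P(\xi,\xi)-\nu^2\langle P,R_N\rangle\Big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lin}, $\nabla^*\nabla k=2R(k)$. Since $\delta k=0$, the Ricci identity gives $\nabla^a\nabla_bk_{ac}=(\lambda k-R(k))_{bc}$. Hence $\nabla^a(dk)_{abc}=-(\lambda k+R(k))_{bc}$, and integration by parts gives
\begin{equation}\label{koiso}
\int_M\tfrac12|dk|^2-\lambda|k|^2-\langle R(k),k\rangle=\int_{\dm}\langle S_k,k^T\rangle+dk(N,w_k,N).
\end{equation}
From $\langle R(k),k\rangle=\sum_{i\ne j}K_{ij}k_ik_j$ and $\sum_{j\neq i}K_{ij}=\lambda$ we get
\[ \lambda|k|^2+\langle R(k),k\rangle=\sum_{i<j}K_{ij}(k_i+k_j)^2 . \]

It remains to compute the right side of \eqref{koiso}. Let $e_1,\dots,e_n$ be an orthonormal basis of $T(\dm)$. For every vector $V$,
\begin{equation}\label{trace}
dk(N,V,N)+\sum_jdk(e_j,V,e_j)=(\dv k-d\tr k)(V)=0 .
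\end{equation}
With $V=N$ this says $\tr_\gamma S_k=0$. So $\langle S_k,k^T\rangle=\nu\langle S_k,A\rangle=-\nu\langle S_k,P\rangle$. Lemma \ref{bdry} and $\dv_\gamma P=0$ then give
\begin{equation}\label{b1}
\int_{\dm}\langle S_k,k^T\rangle=\int_{\dm}P(d\nu,\xi)+\nu^2\langle P,R_N\rangle .
\end{equation}

For tangent $U,V,W$ one has
\[ (\nabla_Uk)(V,W)=(\nabla^\gamma_Uk^T)(V,W)+A(U,V)w_k(W)+A(U,W)w_k(V). \]
Since $k^T-(\tr_\gamma k^T)\gamma=-\nu P$, it follows that
\[ \sum_jdk(e_j,V,e_j)=-\dv_\gamma(\nu P)(V)+P(w_k,V)=P(\xi,V). \]
By \eqref{trace}, $dk(N,w_k,N)=-P(\xi,w_k)$. Together with \eqref{b1}, this shows that the right side of \eqref{koiso} equals $\int_{\dm}-P(\xi,\xi)+\nu^2\langle P,R_N\rangle$.
\end{proof}

\section{Deformations of the Eguchi--Hanson Metric}

Write a non-zero vector in $T_pS^2$ as $v=\rho e$ with $|e|=1$. The frame $(p,e,p\times e)$ lies in $SO(3)$, and
\[ \sigma_1=\langle de,p\times e\rangle,\qquad\sigma_2=\langle dp,e\rangle,\qquad\sigma_3=\langle dp,p\times e\rangle \]
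is a standard left-invariant coframe. Let $q=n-3$. Let $g_F$ be a round metric on $S^q$ with $Ric=\mu g_F$. Any $\mu>0$ is possible if $q\ge2$, while $\mu=0$ if $q=1$. If $q=0$, this factor and the function $\phi$ below are omitted. Consider
\begin{equation}\label{ans}
g=dt^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2+e^{2\phi}g_F ,
\end{equation}
with coefficients depending on $t$. Right translations by the diagonal matrices in $SO(3)$, and the group $O(q+1)$, act by isometries. So $Ric_g$ is diagonal. The components of $Ric_g=\lambda g$ tangent to the orbits are
\begin{equation}\label{ode}
\Delta\log a=r_a-\lambda,\quad\Delta\log b=r_b-\lambda,\quad\Delta\log c=r_c-\lambda,\quad\Delta\phi=\mu e^{-2\phi}-\lambda .
\end{equation}
Here $\Delta=\mathsf V^{-1}\partial_t\mathsf V\partial_t$ with $\mathsf V=abc\,e^{q\phi}$, and
\[ r_a=\frac{a^4-(b^2-c^2)^2}{2a^2b^2c^2}, \]
with $r_b,r_c$ obtained by cyclic permutation. Set
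\[ a=\rho e^x,\quad b=e^{y+z},\quad c=e^{y-z},\quad E=e^{2x+4y+2q\phi},\quad dt=\sqrt E\,d\rho,\quad \tau=\rho^2,\quad\Theta=\tau\tfrac d{d\tau}. \]
Then $\Delta=4(\tau E)^{-1}\Theta^2$, and \eqref{ode} becomes
\begin{equation}\label{sys}
\begin{aligned}
4\Theta^2x&=\tau E\big[\tfrac\tau2e^{2x-4y}-\tfrac2\tau e^{-2x}\sinh^22z-\lambda\big],\\
4\Theta^2y&=\tau E\big[e^{-2y}\cosh2z-\tfrac\tau2e^{2x-4y}-\lambda\big],\\
4\Theta^2\phi&=\tau E\big[\mu e^{-2\phi}-\lambda\big],\\
4\Theta^2z&=\tau E\big[\tfrac1\tau e^{-2x}\sinh4z-e^{-2y}\sinh2z\big].
\end{aligned}
\end{equation}
The existence statement below is a special case of \cite{EW}. We prove it directly, since we need the dependence on parameters.

\begin{lemma}\label{local}
For $(\e,\lambda,\mu)$ near $0$, the system \eqref{sys} has a unique solution, analytic at $\tau=0$, with $x=y=\phi=z=0$ and $dz/d\tau=\e$ there. If it exists on $[0,\tau_1]$, then so do the solutions with nearby parameters, and they depend smoothly on the parameters. When $\mu$ is the Einstein constant of $g_F$, the metric \eqref{ans} is smooth and Einstein on $\{|v|^2\le\tau_1\}\times S^q$.
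\end{lemma}

\begin{proof}
Put $(x,y,\phi,z)=\tau(u_1,u_2,u_3,u_4)$. The system takes the form
\[ (\Theta+1)^2u_j=c_j+\tau G_j\quad(j\le3),\qquad\Theta(\Theta+2)u_4=\tau G_4, \]
where $(c_1,c_2,c_3)=\frac14(-\lambda,1-\lambda,\mu-\lambda)$ and the $G_j$ are entire functions of $(\tau,u,\lambda,\mu)$. Equivalently,
\[ u=(c_1,c_2,c_3,\e)+T(\tau G), \]
where $T$ divides the coefficient of $\tau^i$, $i\ge1$, by $(i+1)^2$ or by $i(i+2)$. Work in the Banach algebra of power series $\sum f_i\tau^i$ with norm $\sum|f_i|\bar\tau^i$. There $\|T\|\le1$, and multiplication by $\tau$ has norm $\bar\tau$. For small $\bar\tau$ the right side is thus a contraction of the unit ball about $(c_1,c_2,c_3,\e)$, uniformly in the parameters. This gives existence, uniqueness and smooth dependence near $\tau=0$. For $\tau>0$ the system is regular.

The tensors $\rho\,d\rho$, $d\rho^2+\rho^2\sigma_1^2$, $\sigma_2^2+\sigma_3^2$, $\rho\sigma_2$ and $\rho\sigma_3$ are smooth on $TS^2$, and
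\begin{align*}
g={}&\frac{E-e^{2x}}\tau(\rho\,d\rho)^2+e^{2x}(d\rho^2+\rho^2\sigma_1^2)+e^{2y}\cosh2z\,(\sigma_2^2+\sigma_3^2)\\
&+e^{2y}\frac{\sinh2z}\tau\big((\rho\sigma_2)^2-(\rho\sigma_3)^2\big)+e^{2\phi}g_F .
\end{align*}
So $g$ is a smooth metric across the zero section. By \eqref{ode}, $Ric_g-\lambda g=\chi\,dt^2$ for a bounded function $\chi(t)$. The contracted Bianchi identity says that $\chi\mathsf V^2$ is constant. Since $\mathsf V\to0$ as $\tau\to0$, $\chi=0$.
\end{proof}

When $\lambda=\mu=0$ we have $\phi=0$, and the solution is a Ricci-flat metric in dimension four. For $\e=0$ it is the Eguchi--Hanson metric \cite{EH}:
\[ b=c=r,\qquad a^2=r^2-r^{-2},\qquad\tau=4\,\frac{r^2-1}{r^2+1},\qquad\Theta=\frac{r^4-1}{4r}\frac d{dr},\qquad r\ge1 . \]
By uniqueness, $x$ and $y$ are even in $\e$ and $z$ is odd. The derivative $z_1=\partial_\e z|_{\e=0}$ solves $\Theta^2z_1=\frac12(r^4+1)z_1$, with $z_1/\tau\to1$ as $\tau\to0$. Substitution shows that
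\begin{equation}\label{z1}
z_1=\frac{4(r^2-1)(r^2+2)}{3(r^2+1)} .
\end{equation}
On the Eguchi--Hanson metric, $\log(c/a)$ is positive and decays like $r^{-4}$, whereas $z_1$ grows like $r^2$. This forces $c$ to cross $a$ for small $\e>0$.

\begin{lemma}\label{cross}
Let $\lambda=\mu=0$. For all small $\e>0$ there are $0<\tau_0<\tau_1$ such that the solution exists on $[0,\tau_1]$, the derivatives $a_t,b_t,c_t$ are positive on $[\tau_0,\tau_1]$, and
\[ c(\tau_0)>a(\tau_0),\qquad c(\tau_1)<a(\tau_1). \]
\end{lemma}

\begin{proof}
Put $\theta=\frac13\log(abc)$ and $\eta=(\log a,\log b,\log c)-(\theta,\theta,\theta)$, so that $\sum\eta_i=0$. Let $\bar s(\eta)$ be the sum, and $\bar r(\eta)$ the trace-free part, of the triple $e^{2\theta}(r_a,r_b,r_c)$. Then $\bar s(0)=\frac32$ and $\bar r(\eta)=2\eta+O(|\eta|^2)$.

Where $\theta_t>0$, use $\theta$ as the variable and denote $d/d\theta$ by a dot. The Gauss equation for the orbits is
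\begin{equation}\label{ham}
\theta_t^2\,(6-|\dot\eta|^2)=e^{-2\theta}\bar s(\eta).
\end{equation}
Combined with \eqref{ode}, it gives the autonomous system
\[ \ddot\eta=(6-|\dot\eta|^2)\Big(\frac{\bar r(\eta)}{\bar s(\eta)}-\frac{\dot\eta}3\Big). \]
Write this as $\dot Y=\mathcal F(Y)$, with $Y=(\eta,\dot\eta)$. Its linearization at the fixed point $Y=0$ is $\ddot\eta+2\dot\eta-8\eta=0$. So $D\mathcal F(0)$ is diagonalizable, with eigenvalues $2$ and $-4$.

Fix a closed ball $\mathcal B$ about $0$ on which $\bar s>0$ and $|\dot\eta|<1$. As long as $Y\in\mathcal B$, \eqref{ham} bounds $\theta_t$ above and below by positive multiples of $e^{-\theta}$. Hence the solution continues, and the principal curvatures $\theta_t(1+\dot\eta_i)$ of the orbits are positive.

Let $Y_\e$ be the solution with parameter $\e$. For $\e=0$ one has $\theta=\log r+O(r^{-4})$ and $Y_0=O(e^{-4\theta})$. Fix $\theta_0$ so that $Y_0\in\frac12\mathcal B$ for $\theta\ge\theta_0$. Since $D\mathcal F(Y_0)-D\mathcal F(0)$ is integrable, Gronwall's inequality bounds the propagator of the linearized equation along $Y_0$ by $Ce^{2(\theta-\theta')}$ for $\theta\ge\theta'\ge\theta_0$.

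Let $Y_1=\partial_\e Y_\e|_{\e=0}$, so that $|Y_1|\le C_1e^{2\theta}$. As a function of $\tau$, $\theta$ is even in $\e$. So the $\eta$-component of $Y_1$ is $(0,z_1,-z_1)$, and $z_1\sim\frac43e^{2\theta}$ by \eqref{z1}. Put $W=Y_\e-Y_0$. While $Y_\e\in\mathcal B$, variation of constants gives
\[ |W(\theta)-\e Y_1(\theta)|\le C\e^2e^{2\theta}+C\int_{\theta_0}^\theta e^{2(\theta-\theta')}|W(\theta')|^2\,d\theta' . \]
Hence, on any interval $[\theta_0,\theta]$ where $|W|\le2C_1\e e^{2\theta}$,
\begin{equation}\label{err}
|W-\e Y_1|\le C_2\,\e^2e^{4\theta},
\end{equation}
with $C_2$ independent of $\e$ and of the interval.

Choose $\delta>0$ so small that $C_2\delta<C_1$, $2C_2\delta<1$, and $2C_1\delta$ is less than half the radius of $\mathcal B$. Define $\theta_1$ by $\e e^{2\theta_1}=\delta$. For small $\e$, a continuity argument shows that $Y_\e\in\mathcal B$ and \eqref{err} hold on all of $[\theta_0,\theta_1]$. At $\theta_1$,
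\[ \log(c/a)=\eta_3-\eta_1\le O(e^{-4\theta_1})-\e z_1+2C_2\delta^2 . \]
As $\e\to0$ the right side tends to $-\frac43\delta+2C_2\delta^2<0$. At $\theta_0$ we have $c>a$ for small $\e$, since this holds for $\e=0$.
\end{proof}

\section{Proof of the Main Results.}

\begin{proof}[Proof of Theorem \ref{t1}]
The case $n=2$ is Proposition \ref{three}, so let $n\ge3$. By rescaling, it is enough to treat all $\lambda$ close to $0$.

Fix $\e,\tau_0,\tau_1$ as in Lemma \ref{cross}. By Lemma \ref{local}, its conclusions persist for all small $(\lambda,\mu)$, and $\phi\to0$ in $C^1[0,\tau_1]$ as $(\lambda,\mu)\to0$. If $q\ge2$, take $\mu$ small with $\mu>2|\lambda|$. Choose $\tau_*\in(\tau_0,\tau_1)$ with $a(\tau_*)=c(\tau_*)$, and let $M=\{\tau\le\tau_*\}\cong D\times S^q$. Then $\pi_1(M,\dm)=0$. Left translations of $SO(3)$ and the isometries of $S^q$ together act transitively on $\dm$, so $H$ is constant.

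The principal curvatures of $\dm$ are $a_t/a$, $b_t/b$, $c_t/c$, and $\phi_t$ with multiplicity $q$. The first three have a positive lower bound independent of the small parameters $(\lambda,\mu)$, while $\phi_t$ is as small as we wish. So $P>0$. If $q\ge2$, or if $q=1$ and $\lambda<0$, then $\mu e^{-2\phi}-\lambda>0$ on $[0,\tau_1]$. By \eqref{sys} this gives $\phi_t>0$, so $A>0$. For $q=0$, $A>0$ is immediate.

Let $X$ be the left-invariant field on $SO(3)$ dual to $\sigma_2$. Its flow fixes $\sigma_2$ and rotates the pair $(\sigma_1,\sigma_3)$. As $a=c$ on $\dm$, $X$ is a Killing field of $\gamma$, and
\[ \cL_XA=\pm2a\,(a_t-c_t)\,\sigma_1\sigma_3 . \]
The system \eqref{ode} is symmetric under the exchange of $a$ and $c$. If $a_t=c_t$ at $\tau_*$, uniqueness would therefore give $a\equiv c$ on $(0,\tau_*]$. This is impossible, since $a\to0$ and $c\to1$ as $\tau\to0$. Thus $\cL_XA\ne0$. A Killing field of $g$ tangent to $\dm$ preserves $A$, so $X$ does not extend.
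\end{proof}

\begin{remark}
The step of \cite{An2} that fails is the construction, in its Appendix, of a complement to the image of the operator $\hat L$. The complement is chosen non-orthogonal to the kernel of a modified boundary problem, but that problem is not shown to be self-adjoint. In fact, for $X$ as in (E), extended so that $\delta\delta^*X=0$, integration by parts shows that $\delta^*X$ is orthogonal both to the image and to all the proposed complementary forms.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
Write the unit round metric of $S^{2m+1}$ as $\vartheta^2+g_{FS}$, with $\vartheta$ the Hopf connection form. Consider
\[ g=a^{-2}dr^2+a^2\vartheta^2+Q\,g_{FS},\qquad y=Q^ma^2 , \]
with $a$ and $Q$ functions of $r$. The orbits have Ricci eigenvalues $2ma^2/Q^2$ on the fibers and $(2m+2)/Q-2a^2/Q^2$ horizontally. It follows that the radial and fiber eigenvalues of $Ric_g$ agree if
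\begin{equation}\label{Q}
2QQ''-Q'^2=-4,
\end{equation}
and that the horizontal eigenvalue equals $\lambda$ if
\[ \Big(\frac{yQ'}{2Q}\Big)'+\frac{2y}{Q^2}=Q^{m-1}(2m+2-\lambda Q). \]
Given \eqref{Q}, the last equation is
\begin{equation}\label{y}
y'Q'-yQ''=2Q^m(2m+2-\lambda Q).
\end{equation}
When both hold, $Ric_g-\lambda g=\chi\,(a^{-2}dr^2+a^2\vartheta^2)$, and the contracted Bianchi identity gives $\chi Q'=0$. So $g$ is Einstein if $Q'\ne0$.

For $\ell>2$, take
\[ \lambda=2m+2+\ell,\qquad Q=\Big(1-\frac{\ell r}2\Big)^2-r^2,\qquad y=|Q'|\int_0^r\frac{2Q^m(\lambda Q-2m-2)}{Q'^2}\,dr \]
on $[0,r_1]$, where $r_1=2/(\ell+2)$. Here $Q$ decreases from $1$ to $0$, and $Q'^2=4+(\ell^2-4)Q$. Equations \eqref{Q} and \eqref{y} hold. Also $a^2=2r+O(r^2)$ is analytic at $r=0$. Hence $g$ extends smoothly over the zero section $\mathbb{CP}^m$ of the Hopf line bundle.

Since $\ell^2Q\le Q'^2\le\ell^2$, changing the variable to $Q$ gives
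\[ \frac{y(r_1)}{2|Q'(r_1)|}=\int_0^1\frac{Q^m(\lambda Q-2m-2)}{|Q'|^3}\,dQ\ \ge\ \ell^{-3}\Big(\frac\lambda{m+2}-\frac{2m+2}{m-\frac12}\Big). \]
Fix $\ell$ so large that this is positive. The integrand defining $y$ changes sign once, from positive to negative, so $y>0$ on $(0,r_1]$. Thus $a^2/Q=y/Q^{m+1}$ runs from $0$ to $\infty$, and equals $1$ at some $r_*\in(0,r_1)$.

The domain $\{r\le r_*\}$ is a Hopf disc bundle, that is, $\mathbb{CP}^{m+1}$ minus a ball. Its boundary is a round sphere, and $H$ is constant because $U(m+1)$ acts transitively on it. Rescaling makes the radius $1$.
\end{proof}

We do not know whether such fillings of the round $S^n$ exist for even $n\ge4$.

\begin{proof}[Proof of Theorem \ref{t3} and Theorem \ref{t4}(i)]
Assume the hypotheses of Theorem \ref{t3}. Let $\kappa$ be any infinitesimal Einstein deformation with $\kappa^T=0$. Choose $Z$ by Lemma \ref{gauge}, and use the notation \eqref{set}. We claim that $k=0$.

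Since $K\le0$ and $P\ge0$, each of the four terms in \eqref{main} is pointwise nonnegative. So each vanishes identically.

Suppose first that $K<0$ at a point, hence on an open set. There $k_i+k_j=0$ for all $i\ne j$, so $k=0$ because $n+1\ge3$. Aronszajn's unique continuation theorem \cite{Ar}, applied to $\nabla^*\nabla k=2R(k)$, gives $k=0$ on $M$.

Suppose instead that $P>0$ at a point, hence on an open set $U\subset\dm$. As $R_N\le0$ and $\tr_\gamma R_N=\lambda<0$, we have $\langle P,R_N\rangle<0$ on $U$. So $\nu=0$ and $\xi=0$ on $U$, which gives $k^T=0$ and $w_k=0$ there. Since $\tr k=0$, all of $k$ vanishes on $U$, and so do its tangential derivatives. From $dk=0$ we get $(\nabla_Nk)(V,\cdot)=0$ for tangent $V$. From $\tr k=0$ we then get $\nabla_Nk=0$ on $U$. Extend $g$ smoothly across a part of $U$, and extend $k$ by zero. The result is a weak, hence smooth, solution of $\nabla^*\nabla k=2R(k)$ which vanishes on an open set. Again $k=0$ on $M$, which proves the claim.

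It follows that $\kappa=-\delta^*Z$ and $\nu A=0$. If $P>0$ everywhere, then $\nu=0$. This proves Theorem \ref{t4}(i).

Now let $X$ be a Killing field of $\gamma$. Extend it to any smooth field $\widetilde X$ on $M$, and take $\kappa=\delta^*\widetilde X$. Then $\kappa^T=0$ and $2A'_\kappa=\cL_XA$. By the claim, $\widetilde X+Z$ is a Killing field of $g$, equal to $X+\nu N$ on $\dm$. With $k=0$, \eqref{S} reads
\[ \cL_XA=\nabla^\gamma d\nu+\nu R_N . \]
On the open set $\{\nu\ne0\}$ we have $A=0$, so the trace gives $\Delta_\gamma\nu=-\lambda\nu$ there. Since $\lambda<0$, $\nu$ has no positive maximum and no negative minimum. Thus $\nu=0$, and $\widetilde X+Z$ extends $X$. The extension is unique, since a Killing field vanishing on a hypersurface is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(ii)]
We avoid the loss of derivatives by prescribing the conformal class together with the Gauss equation.

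Write each metric $h$ on $\dm$ as $e^{2f(h)}\bar h$, where $\bar h$ has the volume density of $\gamma$. A subscript $0$ denotes the $\gamma$-trace-free part; near $\gamma$, $\bar h$ is determined by $\bar h_0$. Fix $\Lambda>3\sup|s_\gamma|$. For $g'\in C^{m,\alpha}$ near $g$ and $\gamma'\in C^{m+1,\alpha}$ near $\gamma$, let $h=g'^T$ and $v=f(h)-f(\gamma')$. Define $\Psi(g',\gamma')$ to have the four components
\[ Ric_{g'}-\lambda g'+\delta^*_{g'}\beta_g(g'),\qquad\beta_g(g')|_{\dm},\qquad\bar h_0-\bar\gamma'_0, \]
\[ H_{g'}^2-|A_{g'}|^2+(n-1)\lambda-s_{\gamma'}+\Lambda v . \]
This is a smooth map into $C^{m-2,\alpha}\times C^{m-1,\alpha}\times C^{m,\alpha}\times C^{m-1,\alpha}$, and $\Psi(g,\gamma)=0$.

We first identify the zeros of $\Psi$ near $(g,\gamma)$. Suppose $\Psi=0$ and let $\omega=\beta_g(g')$. Applying $\beta_{g'}$ to the first component gives $(\nabla^*\nabla-Ric_{g'})\omega=0$. As $\omega=0$ on $\dm$ and $Ric_{g'}<0$, we get $\omega=0$, so $g'$ is Einstein. The third component gives $h=e^{2v}\gamma'$. By \eqref{con}, the fourth becomes
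\begin{equation}\label{v}
s_{e^{2v}\gamma'}-s_{\gamma'}+\Lambda v=0 .
\end{equation}
At a positive maximum of $v$ one has $s_{e^{2v}\gamma'}\ge e^{-2v}s_{\gamma'}$. Since $|e^{-2v}-1|\le3|v|$ for small $v$, this contradicts \eqref{v} and the choice of $\Lambda$. A negative minimum is excluded in the same way. So $v=0$ and $h=\gamma'$. Conversely, a metric $g'$ with the properties in the theorem is a zero of $\Psi(\cdot,\gamma')$.

By the implicit function theorem, it remains to show that the derivative of $\Psi$ in $g'$ is an isomorphism at $(g,\gamma)$. Up to constant factors and compact terms, it is
\[ k\mapsto\big(\nabla^*\nabla k-2R(k),\ \beta(k)|_{\dm},\ (k^T)_0,\ \langle\sigma,A'_k\rangle\big),\qquad\sigma=P . \]
For $\sigma=\gamma$ this is an elliptic boundary problem of Fredholm index zero \cite{An1}. It stays elliptic for every $\sigma>0$, as observed in \cite[Proposition 3.2]{An2}. Indeed, take a decaying solution of the half-space model with tangential frequency $\zeta\ne0$ and $k^T=\varphi\gamma$. The condition $\beta(k)=0$ gives $\varphi=0$ and $2|\zeta|w_k=i\zeta\,k(N,N)$. Then $2|\zeta|A'_k=k(N,N)\,\zeta\otimes\zeta$, and the last condition forces $k=0$. Joining $P$ to $\gamma$ by a segment shows that the index is zero.

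Let $k$ be in the kernel of the derivative of $\Psi$; it is smooth by elliptic regularity. By \eqref{bi}, $(\nabla^*\nabla-\lambda)\beta(k)=0$, with zero boundary values. So $\beta(k)=0$ and $L_E(k)=0$. Moreover $k^T=2\dot v\gamma$ for some function $\dot v$, and the linearization of \eqref{v} is
\[ -2(n-1)\Delta_\gamma\dot v+(\Lambda-2s_\gamma)\dot v=0 . \]
Hence $k^T=0$. By part (i), $k=\delta^*Z$ with $Z=0$ on $\dm$. Finally, $\beta(k)=0$ and \eqref{bi} give $Z=0$. The kernel is therefore trivial, and the derivative is an isomorphism.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{t1} with $\lambda<0$ shows that $K\le0$ cannot be dropped from Theorem \ref{t3}, even if $A>0$ and both hypotheses of (E) are imposed. The complement of a small geodesic ball in a closed hyperbolic manifold shows that $P\ge0$ is needed. For the strictness condition, take the product of a closed hyperbolic surface and a hyperbolic pair of pants with geodesic boundary. Here $K\le0$ and $P=0$, and the rotation of a boundary circle does not extend.

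Theorem \ref{t3} also conflicts with \cite[Remark 3.6]{An2}, which proposes counterexamples among convex solid tori in a quotient $\mathbb H^3/\mathbb Z$. The boundary metric there is $ds^2+\cosh^2r(s)\,d\theta^2$, with $r$ periodic. Contrary to that remark, it is flat only when $r$ is constant, and in that case both Killing fields extend.
\end{remark}

\end{document}
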